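\documentclass[12pt,leqno]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title{\Large On additive complements containing no minimal complement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $C\subseteq\Z$ is a complement to $W\subseteq\Z$ if $C+W=\Z$. Nathanson asked whether an infinite set $W$ has a complement that contains no minimal complement. We answer this question for every $W$ without a finite complement, and so for every $W$ that is bounded below. Such a complement exists if and only if there are integers $a_1,a_2,\ldots$ and $b_1,b_2,\ldots$ with $a_i+b_j\in W$ precisely when $j\le i$, that is, if and only if $W$ is not weakly almost periodic. In particular, one exists for the set of primes. For sets with a finite complement the criterion fails, and we show that the question is then as general as the corresponding question for arbitrary countable set systems.
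\end{abstract}

\section{Introduction}

We write $\Z$ for the integers and $\Z^+$ for the positive integers, and all intervals are intervals of integers. A set $C\subseteq \Z$ is a \emph{complement} to $W\subseteq\Z$ if every integer has the form $c+w$ with $c\in C$ and $w\in W$. A complement is \emph{minimal} if it loses this property when any element is removed.

The subject begins with the following result and problem, published in 2011.

\medskip
\noindent{\bf Nathanson's theorem} (See \cite[Theorem 8]{nath}). {\em If $W\subseteq\Z$ is finite and nonempty, then each complement to $W$ has a subset which is a minimal complement to $W$.}

\medskip
\noindent{\bf Problem} (See \cite[Problem 11]{nath}). Suppose that $W\subseteq\Z$ is infinite. Does $W$ have a minimal complement? Does $W$ have a complement containing no minimal complement?

\medskip
Most later work concerns the first question. Its starting point is a theorem of Chen and Yang.

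\medskip
\noindent{\bf Theorem A} (See \cite[Theorems 1 and 2]{chenyang}). {\em A set $W\subseteq\Z$ has a minimal complement if it is unbounded in both directions, or if it is bounded below and the gaps between its consecutive elements are unbounded.}

\medskip
Kiss, S\'andor and Yang \cite{ksy} gave a necessary and sufficient condition for an eventually periodic set to have a minimal complement. Other sets with bounded gaps are treated in \cite{kwon,chending,tanghe,chenyang26}. For other groups and for the inverse problem, see \cite{bs,akl,bl}.

Much less seems to be known about the second question, which is our subject. Chen and Yang \cite{chenyang} showed by two examples that both answers occur. The only general result that we know of comes from the theory of hypergraphs. We say that $W$ \emph{has a ladder} if there are sequences of integers $(a_i)_{i\ge1}$ and $(b_j)_{j\ge 1}$ such that
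\begin{equation}\label{ladder}
a_i+b_j\in W\quad\text{if and only if}\quad j\le i .
\end{equation}
This is the order property familiar from model theory. Applied to translates of $W$, a theorem of Banakh and van der Zypen on minimal covers gives the following.

\medskip
\noindent{\bf Theorem B} (See \cite[Theorem 1.1]{bz}). {\em If $W\subseteq \Z$ has no ladder, then every complement to $W$ contains a minimal complement.}

\medskip
Their theorem has a converse only when one may delete points from the set to be covered. In Nathanson's problem all of $\Z$ must be covered, and the translates needed for this may destroy a given ladder. Our main result says that a converse holds nevertheless, unless $W$ has a finite complement.

A set $W$ is \emph{weakly almost periodic} if the translates of its characteristic function $1_W$ form a relatively weakly compact subset of $\ell^\infty(\Z)$; see \cite{ruppert}. Note that $W$ has no finite complement exactly when $\Z\setminus W$ contains arbitrarily long intervals. This holds for every set that is bounded below or above.

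\begin{theorem}\label{main}
Let $W$ be a nonempty set of integers with no finite complement. Then the following conditions are equivalent:

(a) every complement to $W$ contains a minimal complement to $W$;

(b) $W$ has no ladder;

(c) $W$ is weakly almost periodic.
\end{theorem}

The new part is that (a) implies (b). The equivalence of (b) and (c) is a form of Grothendieck's double limit criterion \cite{groth}. Theorem \ref{main} has the following consequences.

\begin{corollary}\label{dense}
If $W$ has positive upper Banach density and no finite complement, then some complement to $W$ contains no minimal complement.
\end{corollary}

This covers all infinite sets that are bounded below and have bounded gaps. In particular it covers the infinite eventually periodic sets of \cite{ksy}, including those that do have a minimal complement. The next corollary uses a theorem of Tao and Ziegler \cite{tz}.

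\begin{corollary}\label{primes}
The set of primes has a complement in $\Z$ that contains no minimal complement. The same is true of every set that is bounded below and contains the primes.
\end{corollary}

By \cite{ksy}, adding one element to a set can decide whether it has a minimal complement. Property (a) is far more stable.

\begin{corollary}\label{boole}
Suppose that $W_1$ and $W_2$ have no finite complement and satisfy (a). Then (a) holds for $W_1\cup W_2$, for $W_1\cap W_2$, for $W_1\setminus W_2$, and for every set that differs from $W_1$ in finitely many elements.
\end{corollary}

\begin{remark}
If \eqref{ladder} holds, then $b_2-b_1$ is a difference of two elements of $W$ in infinitely many ways. So increasing sequences whose gaps tend to infinity, such as the squares, satisfy (a), and so do their finite unions. Since the gaps may grow arbitrarily slowly, positive density in Corollary \ref{dense} cannot be replaced by a lower bound of size $o(x)$ for the counting function.
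\end{remark}

It remains to consider sets with a finite complement. We show that among them one meets every countable covering problem.

\begin{theorem}\label{universal}
Let $B_1,B_2,\ldots$ be arbitrary subsets of $\Z^+$, let
$$V=\{10^{2j+1}:j\ge1\}\cup\{10^{2i}+10^{2j+1}:j\ge 1,\ i\in B_j\},$$
and let $W=\Z\setminus V$. Then $\{0,1\}$ is a complement to $W$, and the following conditions are equivalent:

(a) every complement to $W$ contains a minimal complement to $W$;

(b) every set $K\subseteq\Z^+$ that is contained in no $B_j$ has a subset which is minimal with this property.
\end{theorem}

Condition (b) says that every cover of $\Z^+$ by sets of the form $\{j:i\notin B_j\}$ has a minimal subcover, and these sets form an arbitrary sequence of subsets of $\Z^+$.

\begin{remark}\label{sharp}
Take $B_1=\Z^+$ and $B_j=[1,j-1]$ for $j\ge2$. Then (b) holds vacuously, while $a_i=10^{2i+2}$ and $b_j=10^{2j+3}$ form a ladder for $W$. Thus the hypothesis of Theorem \ref{main} cannot be dropped. The set $W\times\{0\}$ shows that Theorem \ref{main} also fails in $\Z^2$, since it has no finite complement and each row is covered separately.
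\end{remark}

The proof of Theorem \ref{main} works with limits of translates of $W$. Two of its devices have precedents. Elements are made redundant by forcing infinitely many representations, as is done for residue classes in the proof of \cite[Theorem 1]{ksy}. Long gaps are used to cover a new integer while avoiding finitely many protected ones, as in the usual constructions of minimal complements (see \cite{chenyang,chenyang26}). The main difficulty is to protect a new, distant integer without making some integer in between impossible to cover. This is overcome in Lemma \ref{record}.

We close the introduction with two problems.

\begin{problem}
Is the analogue of Theorem \ref{main} in $\Z^d$ true for sets $W\subseteq(\Z^+)^d$?
\end{problem}

\begin{problem}
Let $W\subseteq \Z$ be such that the two-sided sequence $1_W$ is uniformly recurrent but not periodic. Must $W$ have a complement containing no minimal complement?
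\end{problem}

\section{Proofs}

It is convenient to change signs. We say that $a$ \emph{covers} $n$ if $n\in W-a$, and that $A\subseteq\Z$ is a \emph{cover} if every integer is covered by an element of $A$. Thus $A$ is a cover exactly when $-A$ is a complement to $W$. A cover is \emph{bad} if it contains no minimal cover.

We use the standard calculus of ultrafilters on $\Z$ (see \cite{hs}). A statement holds for \emph{$p$-most} $m$ if the set of $m$ satisfying it belongs to the ultrafilter $p$. For $A\subseteq\Z$ put
$$A_p=\{n\in\Z: m+n\in A\text{ for $p$-most }m\}.$$
Then $0\in A_p$ if and only if $A\in p$. The map $A\mapsto A_p$ commutes with translations and Boolean operations. On any given finite set, $A-m$ agrees with $A_p$ for $p$-most $m$. We identify an integer $t$ with its principal ultrafilter, so that $A_t=A-t$. The sum $r+p=\{B:B_p\in r\}$ is an ultrafilter, and
\begin{equation}\label{sum}
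A_{r+p}=(A_p)_r .
\end{equation}
We call $p$ \emph{positive} if it contains every half-line $[k,+\infty)$. If $p$ is nonprincipal or positive, then so is $r+p$ for every $r$.

Give the power set of $\Z$ the compact product topology. The \emph{orbit closure} of $A$, that is, the closure of the family of its translates, consists of all the sets $A_r$. The sets $A_p$ with $p$ nonprincipal are the \emph{limit sets} of $A$, and we denote their family by $\cL(A)$. By \eqref{sum}, $\cL(A)$ contains the orbit closure of each of its members.

\begin{lemma}\label{wap}
The following are equivalent: (i) $W$ has a ladder; (ii) $W$ is not weakly almost periodic; (iii) there are ultrafilters $p,q$ with
\begin{equation}\label{pair}
W_q\in p\quad\text{and}\quad W_p\notin q.
\end{equation}
Ultrafilters satisfying \eqref{pair} are nonprincipal.
\end{lemma}

\begin{proof}
By Grothendieck's criterion \cite{groth}, (ii) holds if and only if there are sequences $(a_i)$, $(b_j)$ for which $\lim_j\lim_i1_W(a_i+b_j)$ and $\lim_i\lim_j1_W(a_i+b_j)$ exist and differ. So (i) implies (ii).

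Given such sequences, we may assume by symmetry that the first limit is $1$ and the second is $0$. If $q$ contains all tails of $(a_i)$ and $p$ contains all tails of $(b_j)$, then \eqref{pair} holds.

Given \eqref{pair}, choose $b_1,a_1,b_2,a_2,\ldots$ in turn. Take $b_j\in W_q$ with $a_i+b_j\notin W$ for all $i<j$, which holds for $p$-most integers. Take $a_i\notin W_p$ with $a_i+b_j\in W$ for all $j\le i$, which holds for $q$-most integers. This gives a ladder.

Finally, if $p=t$ is principal, then both $W_q\in p$ and $W_p\in q$ mean that $W-t\in q$. The case of principal $q$ is symmetric.
\end{proof}

For completeness we include a short proof of Theorem B.

\begin{proof}[Proof of Theorem B]
For a cover $A$, let $A(n)$ be the set of elements of $A$ that cover $n$. There is no infinite chain $A(n_1)\supsetneq A(n_2)\supsetneq\cdots$, since elements $a_i\in A(n_i)\setminus A(n_{i+1})$ would form a ladder with the $n_j$. Hence, given $z\in\Z$, we can choose $f$ such that $A(f)$ is minimal among the sets $A(n)$ contained in $A(z)$. Take $d\in A(f)$ and put $A'=(A\setminus A(f))\cup\{d\}$. Each $A(n)$ either equals $A(f)$ or has an element outside $A(f)$, so $A'$ is a cover. Moreover, $d$ covers $z$, and $d$ is the only element of $A'$ that covers $f$. In particular, $d$ belongs to every cover contained in $A'$.

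Repeat this with $A'$ in place of $A$, letting $z$ run through $\Z$. The chosen elements $d$ form a cover, and each of them is the only one to cover its integer $f$.
\end{proof}

In a family of sets, a \emph{private point} of a member is an integer lying in that member and in no other.

\begin{lemma}\label{glue}
Let $L_1,L_2,\ldots$ be a finite or infinite sequence of limit sets of $W$ with union $\Z$. Suppose that for all $k$ and $R$ the set $L_k$ has a private point outside $W+[-R,R]$. Then there is a bad cover.
\end{lemma}

\begin{proof}
Let $k(1),k(2),\ldots$ take each index infinitely often. For $j=1,2,\ldots$ choose a private point $f_j$ of $L_{k(j)}$ that is covered by none of $a_1,\ldots,a_{j-1}$. Then choose $a_j$ such that $W-a_j$ agrees with $L_{k(j)}$ on $\{f_1,\ldots,f_j\}\cup[-j,j]$. The $a_j$ are distinct, since $a_j$ covers $f_j$.

Each $n\in L_k$ is covered by $a_j$ for all large $j$ with $k(j)=k$. So the $a_j$ form a cover. If $a_i$ covers $f_j$, then $i\ge j$ and $k(i)=k(j)$. Hence any subcover contains, for each $k$, infinitely many $a_i$ with $k(i)=k$. It therefore covers every integer infinitely often and is not minimal.
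\end{proof}

\begin{lemma}\label{finitecover}
If $W$ has no finite complement and $\Z$ is the union of finitely many limit sets of $W$, then there is a bad cover.
\end{lemma}

\begin{proof}
Write $\Z=L_1\cup\cdots\cup L_k$ with $L_i\in\cL(W)$ and $k$ as small as possible. Since $W$ misses arbitrarily long intervals, there is an ultrafilter $r$ with $W_r=\emptyset$. Let $Q=\Z\setminus\bigcup_{j\ne i}L_j$ be the set of private points of $L_i$. If $Q\subseteq W+[-R,R]$ for some $R$, then $Q_r=\emptyset$. The $k-1$ limit sets $(L_j)_r$, $j\ne i$, would then have union $\Z$, which is impossible. So Lemma \ref{glue} applies.
\end{proof}

In Lemmas \ref{ends}--\ref{second} we assume that
\begin{equation}\label{thin}
\text{$\Z$ is not the union of finitely many limit sets of $W$.}
\end{equation}
A \emph{minimal family} is a family $\cY$ of subsets of $\Z$ that has a nonempty member and is the orbit closure of each of its nonempty members. The orbit closure of any nonempty set contains a minimal family. To see this, apply Zorn's lemma to its closed translation-invariant subfamilies that have a member containing $0$; the intersection of a chain of these is another one, by compactness.

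\begin{lemma}\label{ends}
Let $\cY\subseteq\cL(W)$ be a minimal family.

(a) There are $P,M\in\cY$ with $\min P=0$ and $\max M=0$. If such a set $P$ is infinite, then its gaps are unbounded.

(b) For each $H\in\cY$ and each finite set $F$, there are a member of $\cY$ bounded below and a member of $\cY$ bounded above that agree with $H$ on $F$.
\end{lemma}

\begin{proof}
Let $H\in\cY$ be nonempty. Suppose that for some $k$ the set $H$ meets $[m+1,m+k]$ for every $m\in H$. Then for positive $r$ the set $H_r$ meets every interval of $k$ integers. So $k$ translates of $H_r$ have union $\Z$, contrary to \eqref{thin}. Hence for every $k$ there is $m_k\in H$ with $H\cap[m_k+1,m_k+k]=\emptyset$. For $H=P$ this gives the statement on gaps. Any cluster point of the sequence $H-m_k$ has maximum $0$. A set with minimum $0$ is obtained symmetrically.

Part (b) holds because the translates of $P$, and those of $M$, are dense in $\cY$.
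\end{proof}

For a minimal family $\cY$ and a finite nonempty interval $I$, let $G_\cY(I)$ be the set of $f\notin I$ with the following property: every integer outside $I\cup\{f\}$ lies in a member of $\cY$ that is disjoint from $I\cup\{f\}$. We call an ultrafilter \emph{$\cY$-good} if it contains $G_\cY(I)$ for every $I$. Since $G_\cY(I)-n=G_\cY(I-n)$, a $\cY$-good $p$ satisfies $(G_\cY(I))_p=\Z$. Therefore
\begin{equation}\label{ideal}
\text{if $p$ is $\cY$-good, then so is $r+p$ for every ultrafilter $r$.}
\end{equation}

\begin{lemma}\label{record}
Let $\cY\subseteq\cL(W)$ be a minimal family.

(a) If $\cY$ has a finite nonempty member, then every nonprincipal ultrafilter is $\cY$-good.

(b) Otherwise, for each $P\in\cY$ with $\min P=0$ there is a positive $\cY$-good ultrafilter containing $P$.
\end{lemma}

\begin{proof}
(a) Let $S\in\cY$ be finite and nonempty, of diameter $\delta$. Suppose that the distance from $f$ to $I$ exceeds $2\delta$, and let $n\notin I\cup\{f\}$. At least one of $[n-\delta,n]$ and $[n,n+\delta]$ misses $I\cup\{f\}$, and each of them contains a translate of $S$ through $n$. So $f\in G_\cY(I)$.

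(b) Call $g\in P$ a \emph{record} if $g>0$ and the distance $\gamma$ from $g$ to the preceding element of $P$ exceeds every earlier gap of $P$. By Lemma \ref{ends} there are infinitely many records. Fix $I=[\alpha,\beta]$ and an integer $c\ge\beta$. We claim that
\begin{equation}\label{claim}
f=g+c\in G_\cY(I)\quad\text{for all sufficiently large records }g.
\end{equation}
Let $n\notin I\cup\{f\}$, and let $M$ be as in Lemma \ref{ends}.

Case 1. $n<\alpha$ or $n>f$. Then $n+M$ or $n+P$, respectively, contains $n$ and misses $I\cup\{f\}$.

Case 2. $\beta<n\le c$. The set $n+P$ contains $n$ and misses $I$. By Lemma \ref{ends}(b), so does some member of $\cY$ that is bounded above. There are only finitely many such $n$, so all these members miss $f$ when $g$ is large.

Case 3. $c<n<f$. Put $d=f-n$, so that $0<d<g$. Let $m$ be the largest element of $P$ less than $g-d$. We show that
$$g-\gamma<m+d<g.$$
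The second inequality is clear, and so is the first if $m\ge g-\gamma$. If $m<g-\gamma$, let $m'$ be the next element of $P$. Then $m'\le g-\gamma$, so $m'-m<\gamma$ because $g$ is a record. Also $m'\ge g-d$, and hence $m+d>m'-\gamma+d\ge g-\gamma$. It follows that $m+d\notin P$. Thus the translate $P+(n-m)$ contains $n$ and misses $f$. Its least element is $n-m>n-g+d=c\ge\beta$, so it also misses $I$.

This proves \eqref{claim}. Let $p_0$ be a nonprincipal ultrafilter containing the set of records; it is positive. By \eqref{claim}, the set $(G_\cY(I))_{p_0}$ contains $[\beta,+\infty)$. The set $P_{p_0}\in\cY$ has minimum $0$, since the record gaps tend to infinity, and it is infinite by hypothesis. Choose a positive ultrafilter $r$ containing $P_{p_0}$. Then $r+p_0$ is positive and contains $P$ and every $G_\cY(I)$.
\end{proof}

The next two lemmas construct bad covers. In the first, we use the translates of one limit set that reaches deep into the gaps of $W$.

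\begin{lemma}\label{first}
Let $L\in\cL(W)$, let $\cY\subseteq\cL(L)$ be a minimal family, and let $p$ be $\cY$-good. If $W_p=\emptyset$ and $L_p\ne\emptyset$, then there is a bad cover.
\end{lemma}

\begin{proof}
The orbit closure of $L_p$ contains a minimal family $\cY'\subseteq\cL(W)$. By \eqref{sum} and \eqref{ideal}, we may replace $p$ by a suitable $r+p$ and assume that $L_p$ is a nonempty member of $\cY'$.

Call a finite set $T$ \emph{independent} if for each $t\in T$ some member of $\cY'$ meets $T$ exactly in $\{t\}$. If $T$ is independent, then so is $T\cup\{t^*\}$ whenever $|t^*|$ is large enough. Indeed, for $t\in T$ we apply Lemma \ref{ends}(b), and for $t^*$ we use a member of $\cY'$ with minimum or maximum $t^*$.

We construct finite intervals $I_0\subseteq I_1\subseteq\cdots$, independent sets $T_0\subseteq T_1\subseteq\cdots$, and integers $t_j\in T_{j-1}$ and $f_j$ for $j\ge1$, such that

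(i) $[-j,j]\cup\{f_1,\ldots,f_j\}\subseteq I_j\subseteq\bigcup_{t\in T_j}(L-t)$;

(ii) for $1\le i\le j$ and $t\in T_j$, we have $f_i\in L-t$ if and only if $t=t_i$;

(iii) $f_j\notin W+[-j,j]$.

\noindent The choice of $t_j\in T_{j-1}$ is free. We arrange that every element of $\bigcup_jT_j$ is chosen infinitely often.

Start with $I_0=\{0\}$ and $T_0=\{t\}$ for some $t\in L$. Let $j\ge1$. Since $T_{j-1}$ is independent and the translates of $L_p$ are dense in $\cY'$, there is $c$ with $(L_p-c)\cap T_{j-1}=\{t_j\}$. For $p$-most $m$, the integer $f_j=m+c$ lies in $L-t_j$ and in no other $L-t$ with $t\in T_{j-1}$. For $p$-most $m$ it also satisfies (iii), because $W_p=\emptyset$, and it lies in $G_\cY(I_{j-1})$, because $p$ is $\cY$-good. Fix such an $f_j$, and let $I_j$ be a finite interval containing $I_{j-1}$, $f_j$ and $[-j,j]$.

Each $n\in I_j\setminus(I_{j-1}\cup\{f_j\})$ lies in a member of $\cY$ disjoint from $I_{j-1}\cup\{f_j\}$. This member is a limit set of $L$. So there are integers $t$ with $|t|$ arbitrarily large such that $L-t$ contains $n$ and misses $I_{j-1}\cup\{f_j\}$. We add one such $t$ to $T_{j-1}$ for each $n$ in turn, taking $|t|$ large enough to preserve independence. The resulting set $T_j$ satisfies (i) and (ii).

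By (i)--(iii), the limit sets $L-t$ with $t\in\bigcup_jT_j$ satisfy the hypotheses of Lemma \ref{glue}.
\end{proof}

In the second construction, we complete a ladder to a cover by elements that no subcover can omit. For an ultrafilter $p$, put
$$\cZ(p)=\{W_u:\ u\text{ is positive and }(W_p)_u=\emptyset\}.$$
By \eqref{sum}, this subfamily of $\cL(W)$ contains the orbit closure of each of its members.

\begin{lemma}\label{second}
Let $p,q,s$ be ultrafilters and put $L=W_q$. Suppose that

(a) $L\in p$ and $W_p\notin q$;

(b) there are minimal families $\cY,\cY'\subseteq\cZ(p)$ such that $p$ is $\cY$-good and $s$ is $\cY'$-good;

(c) $W\in s$, and both $W_s$ and $L_s$ are bounded below ($L_s$ may be empty).

\noindent Then there is a bad cover.
\end{lemma}

\begin{proof}
Call a finite set $F$ \emph{admissible} if every $n\notin F$ lies in a set that is disjoint from $F$ and belongs to some minimal family contained in $\cZ(p)$. The empty set is admissible by (b).

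Suppose that $F$ is admissible and that $v$ is a $\cY$-good or $\cY'$-good ultrafilter. We claim that $F\cup\{f\}$ is admissible for $v$-most $f$. Take a finite interval $I\supseteq F$. The integers $n\notin I\cup\{f\}$ are dealt with by the definition of goodness. For each of the finitely many $n\in I\setminus F$, Lemma \ref{ends}(b) gives two suitable sets containing $n$ and missing $F$, one bounded below and one bounded above. When $|f|$ is large, one of them misses $f$. This proves the claim.

Let $z_1,z_2,\ldots$ enumerate $\Z$. We shall choose integers $a_1,a_2,\ldots$ and some \emph{auxiliary} integers, all outside $W_p$. At the same time we enlarge an admissible set $F$, which is initially empty. Each element of $F$ will either lie in $L$ or be covered by an auxiliary integer. Stage $j$ has three steps.

Step 1. If $z_j$ lies in $L$ or is covered by an auxiliary integer already chosen, we do nothing. Otherwise $z_j\notin F$. So there is a positive $u$ with $(W_p)_u=\emptyset$, $z_j\in W_u$ and $W_u\cap F=\emptyset$. For $u$-most $h$, we have $h\notin W_p$, and $h$ covers $z_j$ but no element of $F$. Since $u$ is positive, (c) allows us to require also that $-h\notin L_s$ and that $a-h\notin W_s$ for every integer $a$ chosen so far, auxiliary or not. We fix such an $h$ as a new auxiliary integer.

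For $s$-most $m$, the integer $f(h)=m-h$ is covered by $h$, is covered by no integer chosen before $h$, and lies outside $L$. The ultrafilter $(-h)+s$ is $\cY'$-good by \eqref{ideal}, so we can also require that $F\cup\{f(h)\}$ be admissible. We add such an $f(h)$ to $F$.

Step 2. All integers chosen so far lie outside $W_p$. Hence, for $p$-most $f$, none of them covers $f$, we have $f\in L$, and $F\cup\{f\}$ is admissible. We add such an integer, called $f_j$, to $F$.

Step 3. We choose $a_j\notin W_p$ such that $W-a_j$ agrees with $L$ on $F\cup\{z_1,\ldots,z_j\}$. These conditions hold for $q$-most integers.

Let $A$ be the set of all chosen integers. Every integer outside $L$ is covered by an auxiliary integer, and every integer in $L$ is covered by $a_j$ for all large $j$. Thus $A$ is a cover.

Let $D\subseteq A$ be a cover. An integer $f(h)$ is covered by no other auxiliary integer and by no $a_j$. For those chosen before $h$ this holds by the choice of $f(h)$, and for those chosen later it holds because $f(h)\in F\setminus L$. So $D$ contains every auxiliary integer. Similarly, $f_j$ is covered by $a_j$, but by no auxiliary integer and by no $a_i$ with $i<j$. So the $a_j$ are distinct, none of them is auxiliary, and $D$ contains infinitely many of them. Removing one of them from $D$ leaves a cover. Therefore $A$ is bad.
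\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem B and Lemma \ref{wap}, it remains to show that (a) implies (b). Suppose that $W$ has a ladder and that there is no bad cover. These assumptions are unchanged when $W$ is replaced by $-W$. The set $W$ is infinite, and \eqref{thin} holds by Lemma \ref{finitecover}. By Lemma \ref{first},
\begin{equation}\label{star}
\begin{gathered}
\text{if $L\in\cL(W)$, if $\cY\subseteq\cL(L)$ is a minimal family, and if $s$ is $\cY$-good,}\\
\text{then $L_s\neq\emptyset$ implies $W_s\neq\emptyset$.}
\end{gathered}
\end{equation}
We draw two consequences.

\medskip
\emph{Claim 1. For every minimal family $\cY\subseteq\cL(W)$ there is a $\cY$-good $s$ with $W_s\ne\emptyset$. If $\cY$ has no finite nonempty member, then $s$ can be taken positive.}

If $\cY$ has a finite nonempty member, take any nonprincipal $s$ containing $W$ and use Lemma \ref{record}(a). Otherwise take $P\in\cY$ with $\min P=0$, and let $s$ be the ultrafilter of Lemma \ref{record}(b). Then $P_s$ is a nonempty member of $\cY$, so $\cY\subseteq\cL(P)$. Now \eqref{star} with $L=P$ gives $W_s\ne\emptyset$.

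\medskip
\emph{Claim 2. For every $L\in\cL(W)$ and every minimal family $\cY\subseteq\cL(L)$, there is a $\cY$-good $s$ satisfying condition (c) of Lemma \ref{second}.}

Take $s$ from Claim 1. The orbit closure of $W_s$ contains a minimal family, and hence a set with minimum $0$. By \eqref{sum} and \eqref{ideal}, we may assume that $\min W_s=0$. Suppose that $L_s$ is unbounded below, and let $r$ be a nonprincipal ultrafilter containing the set of its negative elements. Then $r+s$ is $\cY$-good, $0\in L_{r+s}$ and $W_{r+s}=\emptyset$. This contradicts \eqref{star}.

\medskip
Note that if $L$ is infinite, then $\cL(L)$ has a nonempty member and so contains a minimal family. We now verify the hypotheses of Lemma \ref{second} in every case, which gives the desired contradiction.

\medskip
Case 1. Some limit set $S=W_u$ is finite and nonempty. By symmetry we may assume that $u$ is positive. The orbit closure $\cY_0$ of $S$ is a minimal family. Take $p,q$ satisfying \eqref{pair}.

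We may assume that $(W_p)_u=\emptyset$. Indeed, suppose that $t\in(W_p)_u$, and put $p'=t+u$. Then $W_p\in p'$. The set $W_{p'}=S-t$ is finite, so $W_{p'}\notin p$ and $(W_{p'})_u=\emptyset$. Hence we can replace $(p,q)$ by $(p',p)$.

Now $\cY_0\subseteq\cZ(p)$. The set $L=W_q$ belongs to $p$, so it is infinite, and Claim 2 gives a nonprincipal $s$ satisfying (c). Both $p$ and $s$ are $\cY_0$-good by Lemma \ref{record}(a). So Lemma \ref{second} applies.

\medskip
Case 2. Every nonempty limit set of $W$ is infinite. By symmetry we may assume that $W$ is unbounded above. The family $\cL^+=\{W_u:u\text{ positive}\}$ has a nonempty member and contains the orbit closure of each of its members. So it contains a minimal family $\cY_0$. By Claim 1 there is a positive $\cY_0$-good $s_0$ with $W_{s_0}\neq\emptyset$.

Let $\cY_1$ be a minimal family in the orbit closure of $W_{s_0}$, and take $P,M\in\cY_1$ with $\min P=\max M=0$. By \eqref{sum} and \eqref{ideal}, there is a positive $\cY_0$-good ultrafilter $u=r+s_0$ with $W_u=M$. By Lemma \ref{record}(b), there is a positive $\cY_1$-good ultrafilter $p_1$ containing $P$.

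Subcase 2.1. $(W_{p_1})_u=\emptyset$. Put $p=p_1$. Then $M\in\cZ(p)$, so $\cY_1\subseteq\cZ(p)$. Choose $r'$ with $M_{r'}=P$ and put $q=r'+u$. Then $W_q=P\in p$. Also $(W_p)_q=\emptyset$, so $W_p\notin q$. Since $P$ is an infinite member of $\cY_1$, we have $\cY_1\subseteq\cL(P)$. Thus Claim 2, with $L=P$, gives a $\cY_1$-good $s$ satisfying (c). Lemma \ref{second} applies with $\cY=\cY'=\cY_1$.

Subcase 2.2. There is an integer $t\in(W_{p_1})_u$. Put $p=t+u$ and $q=p_1$. Then $L=W_q\in p$, and $p$ is $\cY_0$-good. The set $W_p=M-t$ is bounded above. Hence $W_p\notin q$ and $\cZ(p)=\cL^+$. The set $L$ is an infinite member of $\cL^+$, so there is a minimal family $\cY'\subseteq\cL(L)\subseteq\cZ(p)$. Claim 2 gives a $\cY'$-good $s$ satisfying (c). Lemma \ref{second} applies with $\cY=\cY_0$ and this $\cY'$.

\medskip
In each case there is a bad cover, contrary to our assumption.
\end{proof}

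\begin{proof}[Proof of Corollary \ref{dense}]
By a theorem of Eberlein \cite{eberlein}, the averages of a weakly almost periodic function over $[m+1,m+N]$ converge to a constant as $N\to\infty$, uniformly in $m$. For $1_W$ this constant would be $0$, since $W$ misses arbitrarily long intervals. So $W$ is not weakly almost periodic, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{primes}]
Tao and Ziegler \cite[Proposition 5.1]{tz} proved that if an infinite set of integers misses a residue class modulo every prime, then it has an infinite subset that belongs to the orbit closure of the primes. We apply this to the negatives of the odd squares. It follows that, for any $W$ containing the primes, there is an ultrafilter $q$ such that $W_q$ has infinitely many negative elements. Let $p$ be a nonprincipal ultrafilter containing the set of these elements. If $W$ is bounded below, then $W_p=\emptyset$, so \eqref{pair} holds. Now use Lemma \ref{wap} and Theorem \ref{main}.
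\end{proof}

\begin{proof}[Proof of Corollary \ref{boole}]
By Lemma \ref{wap}, a set has no ladder if and only if, for all $p$ and $q$, it belongs to both or to neither of the ultrafilters $p+q$ and $q+p$. Such sets form a Boolean algebra, which contains the finite sets. It contains $W_1$ and $W_2$ by Theorem \ref{main}, and all its members satisfy (a) by Theorem B.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
The set $V$ contains no two consecutive integers, so $\{0,1\}+W=\Z$. A set $A$ is a cover if and only if no translate of $A$ is contained in $V$. Write $e_i=10^{2i}$ and $t_j=10^{2j+1}$, and put $T=\{t_j:j\ge1\}$ and $E(K)=\{e_i:i\in K\}$. Every element of $V$ has the form $10^k+\rho$, where $\rho$ is $0$ or a power of ten less than $10^k$. Hence, for each fixed $n$,

(i) if $i$ is large and $n+e_i\in V$, then $n\in T$;

(ii) if $j$ is large, then $n+t_j\in V$ if and only if $n\in\{0\}\cup E(B_j)$.

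Call $K\subseteq\Z^+$ \emph{thin} if each of its finite subsets is contained in some $B_j$. For thin $K$ we claim that
\begin{equation}\label{code}
\text{$E(K)$ is a cover if and only if $K$ is contained in no $B_j$.}
\end{equation}
If $K\subseteq B_j$, then $t_j+(\{0\}\cup E(K))\subseteq V$, so not even $\{0\}\cup E(K)$ is a cover. If $K$ is contained in no $B_j$, then $K$ is infinite. In that case $n+E(K)\subseteq V$ would force $n=t_j$ for some $j$ by (i), and then $K\subseteq B_j$. This proves \eqref{code}. Note that subsets of thin sets are thin.

Assume (a), and let $K$ be contained in no $B_j$. If $K$ is not thin, then it has a finite subset with this property, and hence a minimal one. If $K$ is thin, then by \eqref{code} the set $E(K)$ is a cover, and a minimal subcover corresponds to a minimal subset of $K$ as required in (b).

Assume (b), and let $A$ be a cover. We may suppose that $A$ has no finite subcover. Then $A$ is infinite, and every finite subset of $A$ has a translate in $V$. So $A\subseteq V_r$ for some ultrafilter $r$, which is nonprincipal because $A$ is a cover.

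Take distinct $n,n'\in A$. For $r$-most $m$, both $m+n$ and $m+n'$ are large elements of $V$. They have the same leading term $10^k$, and their remainders $\rho$ differ by $n-n'$. Only finitely many pairs of remainders have this difference. Hence $r$-most $m$ differ from a power of ten by one fixed integer. After translating $A$ and $r$, we may assume that $r$ contains either $E(\Z^+)$ or $T$.

In the first case (i) gives $A\subseteq T\subseteq V$, which is impossible. In the second case (ii) shows that $A\setminus\{0\}=E(K)$ for a thin set $K$. Since $A$ is a cover, $K$ is contained in no $B_j$. By (b) there is a minimal $K'\subseteq K$ with this property, and by \eqref{code} the set $E(K')\subseteq A$ is a minimal cover.
\end{proof}

\end{document}
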